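\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{tikz}
\usepackage[unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{{\overline{\mathcal M}}}
\newcommand{\Dist}{\mathcal D\mathit{ist}}
\newcommand{\tp}{{\rm top}}
\newcommand{\an}{{\rm an}}
\newcommand{\id}{{\rm id}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
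\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Orientation data for Calabi--Yau $3$-folds\\ from quadratic refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a spin smooth projective 3-fold, with moduli stacks $\M$ of coherent sheaves and $\oM$ of perfect complexes. Joyce and Upmeier used gauge theory on $X\times S^1$ to show that the canonical bundles of $\M,\oM$ have square roots compatible with direct sums. For Calabi--Yau $X$ these are the {\it orientation data\/} of Donaldson--Thomas theory.

We give a short proof, valid in every odd dimension, from Serre duality, Artin's comparison theorem and elementary topology. It puts the compatible square roots on $\oM$ in canonical bijection with the quadratic refinements of a skew form on the fundamental group of $\oM$.

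Our square root is thus canonical once a quadratic refinement is fixed. We prove that some choice is unavoidable. There is a spin 3-fold whose automorphism group preserves no square root, and for Calabi--Yau 3-folds no choice is both invariant under isomorphisms and continuous in families.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Let $X$ be a projective Calabi--Yau 3-fold over $\C$. Coherent sheaves on $X$ form an Artin stack $\M$, which is open in the higher stack $\oM$ of perfect complexes. The determinants of the groups $\Ext^*(F,F)$ fit together into line bundles $K_\M$ and $K_\oM$. Motivic and cohomological Donaldson--Thomas theory \cite{KoSo,BBBJ} require square roots of these bundles that behave well under extensions. Kontsevich and Soibelman \cite[\S 5]{KoSo} named such square roots {\it orientation data}.

Joyce and Upmeier \cite[Th.~4.4]{JU} proved that orientation data always exists. They derive this from their main theorem \cite[Th.~3.6]{JU}, which concerns any smooth projective 3-fold with a square root $K_X^{1/2}$. It provides square roots of the corresponding bundles $K_\M,K_\oM$, called {\it spin structures}, which are compatible with direct sums. Their proof begins with orientations on moduli spaces of connections over 7-manifolds \cite{JU1}, and turns these into square roots over 6-manifolds by index theory \cite{JU2}. It then passes to $\oM$ using a group completion theorem from \cite{CGJ} and an obstruction theory in Hochschild cohomology.

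The aim of this paper is to prove the theorem without these tools. Theorem \ref{main} holds in every odd dimension, and describes all the compatible spin structures on $\oM$. Theorem \ref{cy} deduces orientation data in the compact and noncompact cases treated in \cite{JU}.

The proof uses the line bundle $L$ on $\oM\times\oM$ with fibres $\det\RHom(x,y\ot K_X^{1/2})$, whose restriction to the diagonal is $K_\oM$. There are two steps.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] The degree $b(\gamma,\delta)$ of $L$ on a product of two loops is a skew form, by Serre duality. On the component $\oM_0$ of the zero object, square roots of $K_\oM$ correspond to quadratic refinements of $b$ modulo 2. These always exist.
\item[(ii)] The group $\pi_0(\oM)$ acts on spin structures by translation, and the fixed points are the spin structures compatible with direct sums. Hence each square root on $\oM_0$ has exactly one compatible extension to $\oM$.
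\end{itemize}
There are no signs or coherence conditions to check, as every invertible function on $\oM$ or $\oM\times\oM$ is a square, and so we can calculate in Picard groups.

Our statement differs from that of \cite{JU} in one respect. There the spin structure is called `canonical' with no auxiliary data mentioned, whereas ours is canonical given a quadratic refinement. If `canonical' is taken to mean `preserved by isomorphisms of spin 3-folds', then the unqualified statement is false: Theorem \ref{nogo}(a) gives a counterexample, an intersection of two quadrics in $\bP^5$. Theorem \ref{nogo}(b) shows that even for Calabi--Yau 3-folds, no choice is both preserved by isomorphisms and continuous in families.

Section \ref{s2} gives the definitions and states the main theorem, and \S\ref{s3} treats orientation data and the dependence on choices. Theorems \ref{main} and \ref{nogo} are proved in \S\ref{s4} and \S\ref{s5}, which are independent of each other.

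\section{Spin structures on moduli stacks}
\label{s2}

\subsection{Background on stacks and square roots}

\begin{rem}
\label{back}
{\bf(a)} A {\it stack\/} will be a higher $\C$-stack locally of finite type, viewed as an \'etale sheaf of $\infty$-groupoids on affine $\C$-schemes of finite type. A stack $S$ is the homotopy colimit of the affine schemes $U\to S$. We write $\Pic(S)$ additively, and $\pi_i,\pi_{ij}$ for the projections of a product to its factors.
\smallskip

\noindent{\bf(b)} Each stack $S$ has a {\it topological realization\/} $S^\tp$, see Simpson \cite{Simp} and Blanc \cite[\S 3.1]{Blan}. Realization takes a scheme $U$ to its space of complex points $U^\an$, and preserves homotopy colimits and finite products. A line bundle $K$ on $S$ gives a complex line bundle $K^\tp$ on $S^\tp$. The connected components of $S$ and $S^\tp$ correspond, and each contains a $\C$-point.
\smallskip

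\noindent{\bf(c)} For $X$ smooth and projective, $\oM$ is the stack of To\"en and Vaqui\'e \cite{ToVa} for which morphisms $U\to\oM$ are perfect complexes on $X\times U$. Coherent sheaves form an open substack $\M$. Direct sum defines $\Phi:\oM\times\oM\to\oM$, and makes the set $\Gamma$ of connected components a commutative monoid. It is a group, since the cones of $t\cdot\id_y$ for $t\in\bA^1$ join $y\op y[1]$ to $0$. We write $\oM=\coprod_{\alpha\in\Gamma}\oM_\alpha$.
\end{rem}

A {\it square root\/} of a line bundle $K$, algebraic or topological, is a line bundle $J$ with an isomorphism $\jmath:J\ot J\to K$. Isomorphisms of square roots must commute with $\jmath$. Square roots of the trivial bundle are the same as double covers, and any two square roots of $K$ differ by a double cover. The next lemma is standard, compare \cite[Prop.~5.12]{JU}.

\begin{lem}
\label{compare}
For a line bundle\/ $K$ on a stack\/ $S,$ realization is an equivalence between the groupoids of square roots of\/ $K$ and of\/ $K^\tp$.
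\end{lem}

\begin{proof}
Both groupoids are homotopy limits over the affine schemes $U\to S$, so we may take $S=U$. On either side the obstruction to a square root is the Kummer class of $K$ in $H^2(-,\Z_2)$. If this vanishes, the isomorphism classes form a torsor over $H^1(-,\Z_2)$, and the automorphism groups are $H^0(-,\Z_2)$. Now apply Artin's theorem \cite[Exp.~XVI, Th.~4.1]{SGA4} that $H^i_{\text{\'et}}(U,\Z_2)\to H^i(U^\an,\Z_2)$ is an isomorphism for $U$ of finite type over $\C$.
\end{proof}

\begin{lem}
\label{units}
Every invertible function\/ $u$ on\/ $\oM{}^n$ is a square.
\end{lem}

\begin{proof}
Let $C$ be a smooth connected affine curve, with smooth completion $\bar C$. Every object of $D^b\coh(X\times C)$ extends to $D^b\coh(X\times\bar C)$, and the extension is perfect as $X\times\bar C$ is smooth. So any morphism $C\to\oM{}^n$ extends to $\bar C$, and $u$ is constant on $C$.

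Thus for any affine $U\to\oM{}^n$, the function $u$ is constant on each irreducible curve in $U_{\rm red}$, and hence is locally constant on $U_{\rm red}$. We can therefore write $u|_U=c(1+\nu)$ uniquely, with $c:\pi_0(U)\to\C^*$ and $\nu$ nilpotent. Fix one square root of each nonzero complex number, and define $(1+\nu)^{1/2}$ by the binomial series. The functions $\sqrt c\,(1+\nu)^{1/2}$ commute with pullback in $U$, so they define a square root of $u$.
\end{proof}

\subsection{Spin structures and quadratic refinements}

The following definition is from \cite[\S 3.2]{JU}.

\begin{dfn}
\label{spin}
A {\it spin smooth projective\/ $m$-fold\/} is a smooth projective $\C$-scheme $X$ of dimension $m$ with a square root $K_X^{1/2}$ of $K_X$. We always suppose $m$ is odd. With $\mathcal U$ the universal complex on $X\times\oM$, use derived functors to define
\[
\cD=(\pi_{23})_*\bigl(\pi_1^*K_X^{1/2}\ot\pi_{12}^*\mathcal U^\vee\ot\pi_{13}^*\mathcal U\bigr).
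\]
This is a perfect complex on $\oM\times\oM$ with fibres $\RHom(x,y\ot K_X^{1/2})$. Put $L=\det\cD$ and $K=K_\oM=\Delta^*L$, where $\Delta$ is the diagonal, and put $K_\M=K|_\M$.

Let $\Sigma$ exchange the factors of $\oM\times\oM$. Serre duality gives $\cD^\vee\cong\Sigma^*\cD[m]$, and $\cD$ is additive in each variable. Since $m$ is odd, taking determinants yields
\begin{equation}
\label{bilinear}
\begin{gathered}
\Sigma^*L\cong L,\\
(\Phi\times\id)^*L\cong\pi_{13}^*L\ot\pi_{23}^*L,\qquad
(\id\times\Phi)^*L\cong\pi_{12}^*L\ot\pi_{13}^*L.
\end{gathered}
\end{equation}
Expanding $L$ at $(x\op y,x\op y)$ by these rules gives an isomorphism
\begin{equation}
\label{phi}
\phi:\pi_1^*K\ot\pi_2^*K\ot L^{\ot2}\longrightarrow\Phi^*K.
\end{equation}

A {\it spin structure\/} on $\oM$ is an isomorphism class of square roots $J$ of $K$. It is {\it compatible with direct sums\/} if there is an isomorphism
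\[
\xi:\pi_1^*J\ot\pi_2^*J\ot L\longrightarrow\Phi^*J\qquad\text{with}\qquad\xi\ot\xi=\phi.
\]
The definitions for $\M$ are the same, using the restrictions of $K,L,\phi$.
\end{dfn}

\begin{cor}
\label{pic}
{\bf(a)} Spin structures on\/ $\oM$ correspond to solutions of\/ $2J=K$ in\/ $\Pic(\oM),$ and likewise on each\/ $\oM_\alpha$.
\smallskip

\noindent{\bf(b)} A spin structure\/ $J$ on\/ $\oM$ is compatible with direct sums if and only if\/ $\Phi^*J=\pi_1^*J+\pi_2^*J+L$ in\/ $\Pic(\oM\times\oM)$.
\smallskip

\noindent{\bf(c)} The\/ $2$-torsion subgroup of\/ $\Pic(\oM{}^n)$ is naturally\/ $H^1\bigl((\oM{}^\tp)^n,\Z_2\bigr)$.
\end{cor}

\begin{proof}
Any isomorphism between the line bundles underlying two square roots commutes with $\jmath$ up to an invertible function. By Lemma \ref{units} we can rescale the isomorphism to remove this function. This proves (a), as an invertible function on $\oM_\alpha$ extends by 1 to $\oM$. Rescaling $\xi$ in the same way proves (b). For (c), apply the argument to square roots of $\cO$ and use Lemma \ref{compare}.
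\end{proof}

\begin{dfn}
\label{quad}
Let $B=\oM{}_0^\tp$, with base point the zero object $0$. For loops $\gamma,\delta:S^1\to B$ based at $0$, define
\[
b(\gamma,\delta)=\bigl\langle c_1(L^\tp),[\gamma]\times[\delta]\bigr\rangle\in\Z,
\]
the degree of $L^\tp$ on the torus $\gamma\times\delta$. A {\it quadratic refinement\/} for $X$ is a map $q:\pi_1(B,0)\to\Z_2$ such that
\begin{equation}
\label{qeq}
q(\gamma\delta)=q(\gamma)+q(\delta)+b(\gamma,\delta)\pmod 2.
\end{equation}
\end{dfn}

Here is our main result. It is proved in \S\ref{s4}.

\begin{thm}
\label{main}
Let\/ $X$ be a spin smooth projective\/ $m$-fold, with\/ $m$ odd.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] Quadratic refinements for\/ $X$ exist. Each one determines canonical spin structures\/ $[K_\oM^{1/2}]$ on\/ $\oM$ and\/ $[K_\M^{1/2}]=[K_\oM^{1/2}]|_\M$ on\/ $\M,$ and these are compatible with direct sums.
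\item[{\bf(b)}] Every spin structure on\/ $\oM$ compatible with direct sums comes from a unique quadratic refinement. This bijection commutes with isomorphisms of spin\/ $m$-folds.
\end{itemize}
\end{thm}

If $b$ takes only even values then $q=0$ is a quadratic refinement, and no choice is needed. For $m=3$, part (b) shows that the spin structure of \cite[Th.~3.6]{JU} is among those we construct, though we do not compute its $q$.

\section{Orientation data on Calabi--Yau manifolds}
\label{s3}

\subsection{The compact and noncompact cases}

\begin{dfn}
\label{ordata}
Let $X$ be a spin smooth projective $m$-fold. Write $\Dist$ for the stack of distinguished triangles $F_1\to F_2\to F_3$ of perfect complexes on $X$, that is, of morphisms $e:F_3[-1]\to F_1$, with $F_2$ the cone of $e$. Let $p_i:\Dist\to\oM$ send a triangle to $F_i$. As determinants are multiplicative in triangles, the expansion which gave \eqref{phi} also gives
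\[
\kappa:p_1^*K\ot p_3^*K\ot(p_1,p_3)^*L^{\ot2}\longrightarrow p_2^*K.
\]
Call a spin structure $J$ {\it compatible with extensions\/} if there is an isomorphism
\[
\lambda:p_1^*J\ot p_3^*J\ot(p_1,p_3)^*L\longrightarrow p_2^*J\qquad\text{with}\qquad\lambda\ot\lambda=\kappa.
\]
For $\M$ we use the open substack of short exact sequences of sheaves.

A {\it Calabi--Yau\/ $m$-fold\/} is a smooth projective $m$-fold with an isomorphism $\theta:\cO_X\to K_X$. This makes $\cO_X$ a square root of $K_X$, the {\it trivial spin structure}. {\it Orientation data\/} on $\M$ or $\oM$ is then a spin structure compatible with extensions \cite[Def.~4.2]{JU}. For a {\it noncompact\/} Calabi--Yau $m$-fold, $X$ is only quasi-projective, and the definitions are made using sheaves and complexes with proper support.
\end{dfn}

The next proof uses the rescaling of extensions from \cite[Prop.~4.3]{JU}.

\begin{prop}
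\label{ext}
Let\/ $X$ be a spin smooth projective\/ $m$-fold. A spin structure\/ $J$ on\/ $\oM$ is compatible with extensions if and only if it is compatible with direct sums.
\end{prop}

\begin{proof}
The local solutions $\lambda$ of $\lambda\ot\lambda=\kappa$ form a double cover $P\to\Dist$, and $J$ is compatible with extensions exactly when $P$ is trivial. Let $\Xi:\oM\times\oM\to\Dist$ be given by $e=0$. The morphism $\Dist\times\bA^1\to\Dist$, $(e,t)\mapsto te$, realizes to a homotopy from $\Xi\circ(p_1,p_3)$ to the identity. By Lemma \ref{compare}, $P$ is therefore trivial if and only if $\Xi^*P$ is. Now $\Xi^*\kappa$ and $\phi$ are isomorphisms between the same line bundles, so by Lemma \ref{units} their ratio is a square. Hence $\Xi^*P$ has a section if and only if $\xi$ exists.
\end{proof}

We deduce the results of \cite[Th.s~4.4 \& 4.9]{JU}, in every odd dimension.

\begin{thm}
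\label{cy}
Let\/ $m$ be odd.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] Every Calabi--Yau\/ $m$-fold\/ $X$ has orientation data on\/ $\oM,$ which restricts to orientation data on\/ $\M$. Orientation data on\/ $\oM$ is in canonical bijection with quadratic refinements for\/ $X$.
\item[{\bf(b)}] Let\/ $X$ be a noncompact Calabi--Yau\/ $m$-fold, open in a spin smooth projective\/ $m$-fold\/ $Y$ whose spin structure restricts to the trivial one on\/ $X$. Then each quadratic refinement for\/ $Y$ determines canonical orientation data on\/ $\oM_X,$ which restricts to orientation data on\/ $\M_X$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Theorem \ref{main} and Proposition \ref{ext}. For (b), apply these two results to $Y$. Extension by zero makes $\oM_X$ an open substack of $\oM_Y$, and by the hypothesis on spin structures, $L,K,\kappa$ for $Y$ restrict to those for $X$. So we may restrict $J$ and $\lambda$.
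\end{proof}

\begin{rem}
{\bf(a)} We comment on earlier work. The observation that $\Sigma^*L\cong L$ forces $c_1(K)$ to be even is from Nekrasov and Okounkov \cite[\S 6]{NeOk}, and is extended to $\oM$ in \cite[Th.~3.5]{JU}. Proposition \ref{step1} below refines it. Joyce and Upmeier \cite[Rem.~4.5(c)]{JU} did not expect this argument to give compatibility with direct sums. Proposition \ref{step2} supplies the missing step. They also show that compatible square roots form a torsor over the additive double covers \cite[Prop.~5.7(b)]{JU}.

Hua \cite{Hua} proposed a gauge-theoretic approach to orientation data, and Cao and Leung \cite{CaLe} constructed square roots on spaces of connections parametrized by $\Hom(H^{\rm odd}(X,\Z),\Z_2)$. For local surfaces and Calabi--Yau completions there are explicit square roots, see Kinjo, Park and Safronov \cite{KPS} and Karpov \cite[\S 4]{Karp}.
\smallskip

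\noindent{\bf(b)} Describing square roots by quadratic forms is a classical idea. It appears in Johnson \cite{John} for spin structures on surfaces, and in Mumford \cite{Mumf} and Poonen and Rains \cite{PoRa} for symmetric line bundles on abelian varieties.
\smallskip

\noindent{\bf(c)} We do not address whether $\xi$ can be chosen associative, which is the problem of {\it strong\/} orientation data \cite[Question 3.11]{JU}.
\end{rem}

\subsection{Dependence on choices}

Suppose a rule assigns a spin structure on $\M_X$ to each Calabi--Yau 3-fold $(X,\theta)$. Consider a smooth projective family $(X_s,\theta_s)$ over a variety $S$, a smooth projective variety $F$, and a flat family of sheaves on the $X_s$ parametrized by $S\times F$. For each $s$ we get a morphism $F\to\M_{X_s}$, and the spin structure pulls back to a class $N_s\in\Pic(F)$. Call the rule {\it continuous in families\/} if $s\mapsto N_s$ is always continuous in the analytic topology. The next theorem is proved in \S\ref{s5}.

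\begin{thm}
\label{nogo}
{\bf(a)} There is a spin smooth projective\/ $3$-fold\/ $Y$ such that no spin structure on\/ $\M_Y,$ and hence none on\/ $\oM_Y,$ is preserved by all automorphisms of the spin\/ $3$-fold\/ $Y$.
\smallskip

\noindent{\bf(b)} No rule assigning a spin structure on\/ $\M_X$ to each Calabi--Yau\/ $3$-fold\/ $(X,\theta)$ is both preserved by isomorphisms and continuous in families.
\end{thm}

The theorem applies to any construction, including that of \cite{JU}. The orientations of \cite{JU1} on which that construction rests depend on a flag structure on $X\times S^1$. We expect that this is where a choice enters, but have not traced it through \cite{JU2}. Part (b) leaves open the following.

\begin{quest}
Is there a Calabi--Yau\/ $3$-fold with no orientation data invariant under its automorphism group?
\end{quest}

\section{Proof of Theorem \ref{main}}
\label{s4}

We first treat the component $\oM_0$.

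\begin{prop}
\label{step1}
Quadratic refinements for\/ $X$ exist, and are in canonical bijection with isomorphism classes of square roots of\/ $K|_{\oM_0}$.
\end{prop}

\begin{proof}
The form $b$ is bilinear on $H_1(B,\Z)$. Exchanging the factors of $S^1\times S^1$ reverses orientation, so $\Sigma^*L\cong L$ gives $b(\delta,\gamma)=-b(\gamma,\delta)$. As $b$ is integer-valued, $b(\gamma,\gamma)=0$. Thus $b$ induces an alternating form on the $\Z_2$-vector space $H_1(B,\Z_2)$. For any ordered basis $(v_i)$ of this space, the formula $q(\sum_ia_iv_i)=\sum_{i<j}a_ia_jb(v_i,v_j)$ defines a quadratic refinement.

By Lemma \ref{compare} we may work with topological square roots on $B$, and we drop the superscript `top' on bundles. We take $B$ to be a CW complex with $0$ as its only 0-cell, and with 2-cells attached along based loops. Since $\cD$ vanishes when either variable is $0$, the bundle $L$ has a canonical nowhere zero section $\tau$ over $B\vee B=(B\times\{0\})\cup(\{0\}\times B)$.
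\smallskip

\noindent{\it The invariant of a square root.} Let $\gamma:S^1=[0,1]/\{0,1\}\to B$ be a based loop, and $(J,\jmath)$ a square root of $\gamma^*K$. Choose a nowhere zero section $\sigma$ of $J$ over $S^1$ with $\jmath(\sigma\ot\sigma)=\tau$ at the base point. Pull $L$ back to the triangle
\[
T=\{(s,t):0\le t\le s\le1\}\quad\text{by}\quad(s,t)\mapsto(\gamma(s),\gamma(t)).
\]
It is trivialized by $\tau$ on the sides $t=0$ and $s=1$, and by $\jmath(\sigma\ot\sigma)$ on the side $s=t$. These agree at the corners. Let $q_J(\gamma)\in\Z_2$ be the degree of $L$ on $T$ relative to this boundary trivialization, modulo 2. Replacing $\sigma$ by $f\sigma$ for $f:S^1\to\C^*$ changes the degree by twice the winding number of $f$, so $q_J(\gamma)$ is independent of $\sigma$. It has three properties.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] It is constant in continuous families of pairs $(\gamma,J)$. It is zero for the constant loop with a constant square root.
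\item[(ii)] Twisting $J$ by the nontrivial double cover of $S^1$ changes $q_J(\gamma)$ by 1. Indeed $e^{\pi is}\sigma(s)$ is a section of the twisted bundle, with square $e^{2\pi is}\jmath(\sigma\ot\sigma)$.
\item[(iii)] If $J$ is defined on a subspace of $B$ containing the loops $\gamma,\delta$, then $q_J$ satisfies \eqref{qeq}. To see this, cut the triangle for $\gamma\delta$ along $s=\frac12$ and $t=\frac12$. The cuts map to $B\vee B$, where $\tau$ trivializes $L$. The pieces are the triangles for $\gamma$ and $\delta$, and a square of relative degree $\pm b(\gamma,\delta)$. Relative degrees add.
\end{itemize}
\begin{center}
\begin{tikzpicture}[scale=1]
\draw (0,0)--(4,0)--(4,4)--cycle;
\draw[dashed] (2,0)--(2,2)--(4,2);
\node at (1.35,0.5) {$q_J(\gamma)$};
\node at (3.35,2.5) {$q_J(\delta)$};
\node at (3,1) {$b(\gamma,\delta)$};
\node[below] at (1,0) {$\gamma$};
\node[below] at (3,0) {$\delta$};
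\node[right] at (4,1) {$\gamma$};
\node[right] at (4,3) {$\delta$};
\end{tikzpicture}
\end{center}
By (i) and (iii), a square root $J$ on $B$ gives a quadratic refinement $q_J$. Two square roots differ by a double cover, and by (ii) its monodromy is the difference of their refinements. So $J\mapsto q_J$ is injective on isomorphism classes.
\smallskip

\noindent{\it The square root with a given invariant.} Let $q$ be a quadratic refinement. The 1-skeleton $B^1$ is a wedge of circles, so $K$ is trivial on it. By (ii) there is a square root $J$ on $B^1$ with $q_J=q$ on each circle. By (iii), $q_J-q$ is a homomorphism on $\pi_1(B^1)$, and so it vanishes.

Let $\gamma$ be the attaching loop of a 2-cell. Then $q_J(\gamma)=q(1)=0$. The pullback of $K$ to the closed disc has a square root $J'$, and $q_{J'}(\gamma)=0$ by (i). By (ii), $J$ and $J'$ are isomorphic as square roots on the boundary circle. Thus $J$ extends over every 2-cell. It then extends over all higher cells, since their boundary spheres have no nontrivial double covers. The resulting square root on $B$ has $q_J=q$.
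\end{proof}

Next we translate from $\oM_0$ to the other components.

\begin{prop}
\label{step2}
Each isomorphism class of square roots of\/ $K|_{\oM_0}$ extends to a unique spin structure on\/ $\oM$ compatible with direct sums.
\end{prop}

\begin{proof}
We work in Picard groups, using Corollary \ref{pic}. Let $R_\alpha$ be the set of solutions of $2J=K$ in $\Pic(\oM_\alpha)$, so that $R=\prod_{\alpha\in\Gamma}R_\alpha$ is the set of spin structures. For a $\C$-point $y$ of $\oM$ define $t_y:\oM\to\oM$ by $x\mapsto x\op y$, and put $L_y=L|_{\oM\times\{y\}}$. Line bundles pulled back from a point are trivial, so \eqref{bilinear} and \eqref{phi} give
\[
t_y^*L_z=L_z,\qquad L_{y\op z}=L_y+L_z,\qquad t_y^*K=K+2L_y.
\]
Define
\[
y\cdot J=t_y^*J-L_y.
\]
Then $0\cdot J=J$, and the first two identities give $y\cdot(z\cdot J)=(y\op z)\cdot J$. By the third, a point $y$ of $\oM_\beta$ maps $R_{\alpha+\beta}$ to $R_\alpha$. As $R_0\ne\emptyset$ by Proposition \ref{step1}, taking $\beta=-\alpha$ shows that every $R_\alpha$ is nonempty.

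For $J\in R$ consider
\[
P_J=\Phi^*J-\pi_1^*J-\pi_2^*J-L\in\Pic(\oM\times\oM).
\]
This is 2-torsion by \eqref{phi}, so it is a class in $H^1(\oM{}^\tp\times\oM{}^\tp,\Z_2)$. Its restriction to $\oM\times\{y\}$ is $y\cdot J-J$. Hence $y\cdot J$ depends only on the component of $y$, and we have an action of the group $\Gamma$ on $R$.

Since $\Sigma^*P_J=P_J$, the restriction of $P_J$ to $\{y\}\times\oM$ is also $y\cdot J-J$. The fundamental group of a product is the product of the fundamental groups, so $P_J$ vanishes if and only if all these restrictions do. Thus $J$ is compatible with direct sums if and only if it is fixed by $\Gamma$, that is,
\[
J_\alpha=\beta\cdot J_{\alpha+\beta}\qquad\text{for all }\alpha,\beta\in\Gamma.
\]
Given $J_0\in R_0$, this forces $J_\alpha=(-\alpha)\cdot J_0$. That formula does define a fixed point, since $\beta\cdot\bigl((-\alpha-\beta)\cdot J_0\bigr)=(-\alpha)\cdot J_0$.
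\end{proof}

Propositions \ref{step1} and \ref{step2} show that $J\mapsto q_{J|_{\oM_0}}$ is a bijection from compatible spin structures on $\oM$ to the nonempty set of quadratic refinements. Its definition involves only $L$ and $\tau$, so it commutes with isomorphisms of spin $m$-folds. Restricting $J$ and $\xi$ gives a compatible spin structure on $\M$. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{nogo}}
\label{s5}

The example is suggested by Beauville's result \cite{Beau} that the monodromy of some complete intersections preserves no quadratic form modulo 2. See Randal-Williams \cite{RW} for related results on hypersurfaces, and Hassett and Tschinkel \cite{HaTs} for group actions on intersections of two quadrics.

Let $a_1,\ldots,a_6\in\C$ be the images of the vertices $0,\infty,\pm1,\pm i$ of the octahedron under a M\"obius transformation making them all finite. Define
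\[
Y=\Bigl\{\textstyle\sum_ix_i^2=\sum_ia_ix_i^2=0\Bigr\}\subset\bP^5.
\]
This is a smooth 3-fold with $K_Y\cong\cO(-2)$, so $\cO(-1)$ is a spin structure. Let $G\subset\GL(6,\C)$ be the group of monomial matrices preserving $Y$. Each $g\in G$ gives an automorphism of the spin 3-fold, after scaling an isomorphism $g^*\cO(-1)\cong\cO(-1)$. Each permutation $\rho$ of the vertices by a rotation of the octahedron is induced by an element of $G$. Indeed $a_{\rho(i)}=(c_1a_i+c_2)/(c_3a_i+c_4)$ for some M\"obius transformation, and the substitution $x'_{\rho(i)}=(c_3a_i+c_4)^{1/2}x_i$ preserves the pencil of quadrics.

Let $F\subset\Gr(2,6)$ be the scheme of lines in $Y$. It is isomorphic to an abelian surface, by Reid \cite[Th.~4.8]{Reid}. Write $W$ for the tautological rank 2 subbundle, and $H=\det W^\vee$. As $F$ is cut out by two sections of $\Sym^2W^\vee$, which has top Chern class $4c_1(W^\vee)c_2(W^\vee)$, the self-intersection of $H$ on $F$ is $16\deg\Gr(2,4)=32$.

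\begin{lem}
\label{plucker}
For\/ $j\in\Z$ let\/ $A_j\in\Pic(F)$ be the determinant of the family of complexes\/ $\RHom_Y(\cO_\ell,\cO_\ell(j)),$ $\ell\in F$. Then\/ $A_{-1}=H$ and\/ $A_{-2}=A_0$.
\end{lem}

\begin{proof}
The second equation is Serre duality. For the first, let $\pi:Z\to F$ be the universal line, and $\mathcal N$ its normal bundle in $Y\times F$. There is an exact sequence
\[
0\longrightarrow\mathcal N(-1)\longrightarrow\pi^*(\C^6/W)\longrightarrow\cO_Z(1)^{\op2}\longrightarrow0.
\]
The sheaves $\mathcal Ext^k(\cO_Z,\cO_Z(-1))$ are $(\Lambda^k\mathcal N)(-1)$. For $k=0,2$ they are line bundles of degree $-1$ on each line, so $R\pi_*$ kills them. Hence
\[
A_{-1}=-\det R\pi_*\mathcal N(-1)=2\det W^\vee-\det(\C^6/W)=H.\qedhere
\]
\end{proof}

The next proof uses the theta groups of Mumford \cite{Mumf}.

\begin{lem}
\label{noroot}
No\/ $N\in\Pic(F)$ with\/ $2N=H$ is fixed by\/ $G$.
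\end{lem}

\begin{proof}
Let $E\cong\Z_2^4$ be the group of changes of an even number of signs of the $x_i$, modulo $-1$. It acts on $F$ and on the bundle $H$. Its 15 nonidentity elements are represented by the sign changes of two coordinates $x_i,x_j$. Conjugation by $G$ is transitive on the 12 for which $\{i,j\}$ is an edge of the octahedron, and on the 3 for which it is a diagonal.

The action of $E$ on $F$ is free. For a line in $Y$ preserved by the sign change of $x_i,x_j$ is spanned by eigenvectors. No point of $Y$ has all of its other four coordinates zero, as $a_i\ne a_j$. So the line lies in $Y\cap\{x_i=x_j=0\}$. This is a smooth elliptic curve, which contains no line.

Suppose $N$ is fixed by $G$, and choose an isomorphism $N\ot N\cong H$. Each $e\in E$ has exactly two lifts $\pm\tilde e$ to $N$ which induce the action of $e$ on $H$. These form a central extension of $E$ by $\{\pm1\}$. Then $r(e)=\tilde e^{\,2}\in\{\pm1\}$ is a quadratic form on $E$, whose polar form is the commutator pairing. Any $g\in G$ has a lift to $N$ inducing its action on $H$, and conjugating by this lift shows that $r(geg^{-1})=r(e)$. So $r$ takes the value $-1$ exactly $0,3,12$ or $15$ times.

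A quadratic form on $\Z_2^4$ with nondegenerate polar form takes the value $-1$ either 6 or 10 times. The commutator pairing is therefore degenerate, and so is trivial on a subgroup $E'$ of order 8. Lift a basis of $E'$, and rescale the lifts to be involutions. This defines an action of $E'$ on $N$, so $N$ descends to the free quotient $F/E'$, and 8 divides $\chi(F,N)$. But Riemann--Roch on the abelian surface $F$ gives $\chi(F,N)=\frac12N\cdot N=\frac18H\cdot H=4$, a contradiction.
\end{proof}

We can now prove Theorem \ref{nogo}(a). The morphism $F\to\M_Y$, $\ell\mapsto\cO_\ell$, commutes with $G$, and pulls $K_{\M_Y}$ back to $A_{-1}=H$. An invariant spin structure would pull back to a class $N$ contradicting Lemma \ref{noroot}.

For (b), let $f$ be a cubic form which cuts out a smooth surface in $Y$, and define
\[
X_f=\Bigl\{\textstyle\sum_ix_i^2=\sum_ia_ix_i^2=z^3-f(x)=0\Bigr\}\subset\bP^6.
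\]
This is a smooth complete intersection of type $(2,2,3)$, so $K_{X_f}$ is trivial. The pairs $s=(f,\theta)$, with $\theta$ a trivialization of $K_{X_f}$, form a $\C^*$-bundle $S$ over a nonempty Zariski open set of cubic forms. In particular $S$ is connected.

The projection $p:X_f\to Y$ is a flat triple cover with $p_*\cO=\cO\op\cO(-1)\op\cO(-2)$. The sheaves $p^*\cO_\ell$ form a flat family over $S\times F$. By adjunction and Lemma \ref{plucker}, the resulting morphism $F\to\M_{X_f}$ pulls $K_{\M_{X_f}}$ back to
\[
A_0+A_{-1}+A_{-2}=H+2A_0.
\]
Suppose a rule as in (b) exists, and let $N_s\in\Pic(F)$ be the pullback of its spin structure. Then $N_s-A_0$ lies in the finite set of solutions of $2N=H$. By continuity it is a class $N$ independent of $s$.

Each $g\in G$ gives an isomorphism $X_f\to X_{f\circ g^{-1}}$ by $(x,z)\mapsto(gx,z)$. It carries $\theta$ to some trivialization $\theta'$, and the family $p^*\cO_\ell$ to the family $p^*\cO_{g\ell}$. As the rule is preserved by isomorphisms and $g^*A_0=A_0$, we get $g^*N=N$. This contradicts Lemma \ref{noroot}, and completes the proof of Theorem \ref{nogo}.

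\end{document}
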